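# $\omega_1^{\omega}$ and monadic inductions on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula $\varphi(X,v)$ of monadic second-order logic, positive in $X$, determines a monotone map on every labelled tree. Its closure ordinal, when it exists, is the least $\alpha$ such that this map reaches its least fixed point within $\alpha$ steps on all trees, whatever their cardinality. We prove that these closure ordinals are exactly the ordinals obtained from $0,1,\omega,\omega_1$ by finitely many sums and products. Consequently, an induction that is still running at stage $\omega_1^{\omega}$ on some tree has no closure ordinal, and this bound is optimal. We also prove that the same ordinals are the closure ordinals of the two-way modal $\mu$-calculus. The proof transfers to automata the countability argument by which Gouveia and Santocanale showed that greatest fixed points preserve $\aleph_1$-continuity.

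## 1. Introduction

Least fixed points of definable monotone maps are the basic device for adding recursion to a logic. Such a fixed point is reached by a transfinite iteration, whose length is a classical measure of the complexity of the definition [Mos74]. When a whole class of structures is considered [BM78], the supremum of these lengths is the *closure ordinal* of the formula. Monadic second-order logic (MSO) on trees is a natural place to study it. The modal $\mu$-calculus [Koz83], its two-way extension [Var98] and monadic inductions on structures of bounded tree-width all reduce to this setting. Blumensath, Otto and Weyer [BOW14] proved that one can decide whether the closure ordinal of an MSO formula on trees is finite.

Two lines of work concern infinite closure ordinals. The first deals with countable ones. Czarnecki [Cza10] obtained every ordinal below $\omega^2$ in the modal $\mu$-calculus. Following [AL13], it was shown in [ABL25, NPS26] that no other countable ordinal occurs there when the induction variables lie outside the scope of inner fixed points. Using backward modalities, Milanese and Venema [MV19] obtained every ordinal below $\omega^\omega$ (see also [AJL19]). Their work leaves open which further ordinals occur.

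The second line is due to Gouveia and Santocanale [GS19]. They proved that $\omega_1$ is a closure ordinal of the modal $\mu$-calculus and that the closure ordinals of this logic are closed under sum. Their tool is $\aleph_1$-continuity, which is preserved by both least and greatest fixed points. They also proved that a formula which is $\kappa$-continuous for some regular $\kappa$ is already $\aleph_1$-continuous. This does not bound closure ordinals, since a formula may have a closure ordinal without being $\kappa$-continuous for any $\kappa$. We know of no published bound on the uncountable closure ordinals of MSO on trees or of the two-way $\mu$-calculus, nor of a result excluding $\omega_2$.

We determine all of them. Let $\mathbb S$ be the set of ordinals
$$\omega_1^k\cdot\alpha_k+\dots+\omega_1\cdot\alpha_1+\alpha_0,\qquad k<\omega,\quad \alpha_0,\dots,\alpha_k<\omega^\omega .$$
Our main result is that *the closure ordinal of an MSO formula on trees, if it exists, belongs to $\mathbb S$*. Thus $\omega_1^\omega$ bounds all such ordinals. Below this bound there are gaps: for instance, neither $\omega_1+\omega^\omega$ nor $\omega_1\cdot\omega^\omega$ occurs. Conversely, *every member of $\mathbb S$ is the closure ordinal of a formula of the two-way $\mu$-calculus*. This gives new closure ordinals such as $\omega_1\cdot\omega$ and $\omega_1^2$, and it completes the list begun in [MV19].

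The starting point of the proof is the idea of [GS19] that a greatest fixed point can be witnessed on a countable set, and that other dependencies can be neutralised by duplicating subtrees. We apply it to the stages of an induction. It shows that an automaton which accepts at all stages below a limit of uncountable cofinality has a single strategy for all these stages. Only countably many stages then need attention along each branch. As a result, the existence of a long induction is described by fixed-point terms that are first-order in the ordering of the stages and in the predicate "cofinality $\omega$". A well-quasi-order turns any upper bound into a single first-order sentence, and we show that such a sentence also holds at a member of $\mathbb S$ that is no larger.

Several auxiliary techniques are borrowed. Annotating a model with ordinals, and comparing annotations by a well-quasi-order, goes back to Kozen [Koz88]; annotations are applied to closure ordinals in [ABL25]. Finite convergence of fixed points over well-quasi-orders is studied in [BBS06]. We also use index appearance records [Saf92], signatures [SE89], and the classical analysis of the first-order theory of ordinals [DMT78].

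Section 2 concerns first-order properties of ordinals. Section 3 introduces monadic inductions and their witnesses, and Section 4 treats limits of uncountable cofinality. Section 5 describes the existence of witnesses by fixed-point terms, from which Section 6 derives the upper bound. Section 7 constructs the required two-way formulas. We work in ZFC.

## 2. First-order properties of ordinals

This section shows that a first-order property of an ordinal is shared by a member of $\mathbb S$ that is no larger, even if the property mentions finitely many lengths.

The set $\mathbb S$ consists of the finite sums of ordinals $\omega_1^k\cdot\omega^l=\omega^{\omega_1\cdot k+l}$ with $k,l<\omega$. The exponents $\omega_1\cdot k+l$ are closed under sum, so $\mathbb S$ is closed under sum and product. Hence it is the closure of $\{0,1,\omega,\omega_1\}$ under these operations.

For an ordinal $\gamma$, let $\mathfrak A(\gamma)=(\gamma+1,<,\mathrm{Cof})$, where $\mathrm{Cof}$ is the set of ordinals $\le\gamma$ of cofinality $\omega$.

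**Definition 2.1.** Write $\gamma\approx_0\delta$ if both or neither are $0$, and both or neither have cofinality $\omega$. Write $\gamma\approx_{n+1}\delta$ if $\gamma\approx_0\delta$ and every splitting $\gamma=\gamma_1+\gamma_2$ is matched by a splitting $\delta=\delta_1+\delta_2$ with $\gamma_i\approx_n\delta_i$, and conversely.

Straightforward inductions show that $\approx_n$ is a congruence for $+$ and that $\approx_{n+1}$ refines $\approx_n$. If $\gamma\approx_n\delta$, then $\mathfrak A(\gamma)$ and $\mathfrak A(\delta)$ satisfy the same sentences of quantifier rank $n$. Indeed, in the Ehrenfeucht–Fraïssé game Duplicator keeps the lengths of corresponding intervals $\approx_j$-related when $j$ moves remain.

**Lemma 2.2.** *Let $a,b\ge1$.*

1. *If both or neither of $a,b$ have cofinality $\omega$, then $\omega_1^{n+1}a\approx_n\omega_1^{n+1}b$.*
2. *If $a,b$ are countable and $i<\omega$, then $\omega_1^i\omega^{n+1}a\approx_n\omega_1^i\omega^{n+1}b$.*

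*Proof.* Put $\pi_n=\omega_1^{n+1}$ and $\lambda=\omega_1$ in case 1, and $\pi_n=\omega_1^i\omega^{n+1}$ and $\lambda=\omega$ in case 2. Say that $a,b$ *match* if they satisfy the relevant hypothesis. For matching $a,b$ we clearly have $\pi_na\approx_0\pi_nb$.

We argue by induction on $n$, so let $n\ge1$. If $a,b$ match, so do $\lambda a,\lambda b$. Since $\pi_n=\pi_{n-1}\lambda$, the inductive hypothesis gives
$$\pi_na\approx_{n-1}\pi_nb\quad\text{for all matching }a,b.\tag{1}$$
Consider a splitting $\pi_na=x+x'$. If $x'=0$, answer with $\pi_nb+0$. Otherwise $x'=\pi_na'$ for a nonzero final segment $a'$ of $a$, and $a'$ matches $b$.

Write $x=\pi_{n-1}c+r$ with $r<\pi_{n-1}$. Let $d=0$ if $c=0$. Otherwise choose $d<\lambda$ matching $c$; one of $1,\omega$ will do. Then $y=\pi_{n-1}d+r$ is below $\pi_n$, which is a power of $\omega$, so $y+\pi_nb=\pi_nb$. The inductive hypothesis gives $x\approx_{n-1}y$, and (1) gives $x'\approx_{n-1}\pi_nb$. ∎

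**Lemma 2.3.** *For all $n$ and $\gamma$ there is $\gamma'\in\mathbb S$ with $\gamma'\le\gamma$ and $\gamma'\approx_n\gamma$.*

*Proof.* Write
$$\gamma=\omega_1^{n+1}a+\sum_{i=n}^{0}\big(\omega_1^i\omega^{n+1}b_i+\omega_1^ir_i\big)$$
with $b_i$ countable and $r_i<\omega^{n+1}$. If $a\ne0$, replace $a$ by $\omega$ when it has cofinality $\omega$, and by $1$ otherwise. Replace each $b_i$ by $\min(b_i,1)$, and apply Lemma 2.2. ∎

For an ordinal $\theta$, let $L_\theta(x,y)$ be the relation $x+\theta\le y$.

**Proposition 2.4.** *Let $\Theta$ be a finite set of ordinals and let $\psi$ be a first-order sentence true in $(\mathfrak A(\alpha),(L_\theta)_{\theta\in\Theta})$. There are $\alpha'\in\mathbb S$ with $\alpha'\le\alpha$, and binary relations $L'_\theta$, such that $\psi$ is true in $(\mathfrak A(\alpha'),(L'_\theta)_{\theta\in\Theta})$.*

*Proof.* Choose $0=e_0<\dots<e_s$ such that all exponents in the Cantor normal forms of $\alpha$ and of the members of $\Theta$ are among $e_0,\dots,e_{s-1}$. Let $\gamma_i=\omega^{d_i}$, where $e_{i-1}+d_i=e_i$. The $\gamma_i$ are limit ordinals, and $\gamma_1\cdots\gamma_i=\omega^{e_i}$. Each $x<\omega^{e_s}$ has a unique expansion
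$$x=\sum_{i=s}^{1}\gamma_1\cdots\gamma_{i-1}\cdot x_i,\qquad x_i<\gamma_i .$$
The digits $\alpha_i$ of $\alpha$ and $\theta_i$ of each $\theta\in\Theta$ are finite.

These expansions interpret our structure in the disjoint union $\mathfrak B$ of the $\mathfrak A(\gamma_i)$, as follows.

- The order is lexicographic, and the domain consists of the tuples up to $(\alpha_s,\dots,\alpha_1)$.
- Let $x\neq0$ and let $i$ be least with $x_i\ne0$. Then $\mathrm{Cof}(x)$ holds iff either $\mathrm{Cof}(x_i)$ holds, or $x_i$ is a successor, $i>1$ and $\mathrm{Cof}(\gamma_{i-1})$ holds.
- Let $\theta\ne0$ and let $j$ be greatest with $\theta_j\ne0$. The digits of $x+\theta$ are $x_i$ for $i>j$, then $x_j+\theta_j$, then $\theta_i$ for $i<j$. So $L_\theta$ is definable, as is $L_0$.

Thus $\psi$ translates into a sentence true in $\mathfrak B$. Disjoint unions preserve equivalence up to a given quantifier rank. By Lemma 2.3, the translated sentence therefore remains true when each $\gamma_i$ is replaced by a suitable limit ordinal $\gamma_i'\le\gamma_i$ in $\mathbb S$.

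In the new union, the first two clauses define $\mathfrak A(\alpha')$, where
$$\alpha'=\sum_{i=s}^1\gamma'_1\cdots\gamma'_{i-1}\cdot\alpha_i .$$
This ordinal lies in $\mathbb S$ and is at most $\alpha$. The third clause defines the relations $L'_\theta$. ∎

## 3. Monadic inductions and their witnesses

Here we define closure ordinals and express lower bounds on them by annotated trees.

A *tree* is a nonempty connected acyclic graph, of any cardinality, whose nodes are labelled in a finite alphabet $\Sigma$. A root and finitely many edge labels can be encoded by enlarging $\Sigma$.

Fix an MSO formula $\varphi(X,v)$ positive in $X$. On a tree $T$ it defines a monotone map $\varphi_T$ on sets of nodes, with least fixed point $\mathrm{lfp}\,\varphi_T$ and approximants $\varphi_T^\beta=\bigcup_{\gamma<\beta}\varphi_T(\varphi_T^\gamma)$.

**Definition 3.1.** An ordinal $\alpha$ is *realizable* if $\varphi_T^\alpha\ne\mathrm{lfp}\,\varphi_T$ for some tree $T$. The *closure ordinal* of $\varphi$ is the least ordinal that is not realizable, if there is one.

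### 3.1. Automata

An *automaton* has a finite set $Q$ of states and priorities $\Omega:Q\to\mathbb N$. To each state $q$ and letter $a$ it assigns a finite set $\delta(q,a)$ of *transitions* $(r_1,\dots,r_l;D)$, with $r_h\in Q$ and $D\subseteq Q$. We call $1,\dots,l$ the *slots* of the transition.

A *run* on a rooted tree assigns a state to each node. At a node with state $q$ and letter $a$, there must be a transition in $\delta(q,a)$ such that $l$ distinct children have states $r_1,\dots,r_l$ and all other children have states in $D$. The run is *accepting* if, on each infinite branch, the greatest priority occurring infinitely often is even.

**Theorem 3.2** ([Wal02]; see also [JW96]). *For each MSO sentence there are an automaton and a state from which it accepts exactly the rooted trees, of arbitrary branching, that satisfy the sentence.*

Fix an automaton over $\Sigma\times\{0,1\}$. It reads a rooted tree $T$ with a set $Z$ of nodes, marked by $1$. We choose it with two states $q_0,q_1$ such that:

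- it accepts from $q_0$ iff the root is not in $\varphi_T(T\setminus Z)$;
- it accepts from $q_1$ iff the root is in $\mathrm{lfp}\,\varphi_T$.

We may assume that
$$\delta(q,\sigma,0)\subseteq\delta(q,\sigma,1).\tag{2}$$
Indeed, adding these transitions only lets a run replace $Z$ by a subset, and both properties are monotone in $Z$. Acceptance from every state is now monotone in $Z$. Let $m$ bound the number of slots of a transition.

A family $\mathcal F=(S_i)_{i\in I}$ of subsets of $Q$ *meets* $(r_1,\dots,r_l;D)$ if there are distinct indices $i_1,\dots,i_l$ with $r_h\in S_{i_h}$, and $S_i\cap D\ne\emptyset$ for all other $i$. Let $\Delta(\sigma,b,\mathcal F)$ be the set of states $q$ such that $\mathcal F$ meets a transition in $\delta(q,\sigma,b)$. Thus $\Delta$ computes the states accepting a tree from the states accepting its immediate subtrees.

In a rooted tree, $T_w$ denotes the subtree at $w$. If $w$ is not the root, $T^w$ denotes $T\setminus T_w$, rooted at the parent of $w$.

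### 3.2. Witnesses

Fix $\alpha\ge1$, and call the ordinals $\beta<\alpha$ *stages*. The *atoms* are $\mathsf{out}$, $\mathsf{next}$, and $q$ and ${\uparrow}q$ for $q\in Q$.

**Definition 3.3.** A *profile* consists of a label $\sigma\in\Sigma$, a flag (root or non-root), and a map $t$ from atoms to $\alpha+1$ such that $t(\mathsf{out})\le t(\mathsf{next})+1$. The values of $t$ are its *timestamps*. A profile is *initial* if it is a root profile with $t(\mathsf{next})=t(q_1)=\alpha$.

For a stage $\beta$, let $b^\beta=1$ if $\beta<t(\mathsf{out})$ and $b^\beta=0$ otherwise. Put
$$\mathrm{Dn}^\beta=\{q\mid\beta<t(q)\},\qquad \mathrm{Up}^\beta=\{q\mid\beta<t({\uparrow}q)\}.$$
The inequality in Definition 3.3 is equivalent to
$$\gamma<\beta<t(\mathsf{out})\ \text{ implies }\ \gamma<t(\mathsf{next}).\tag{3}$$

Consider a profile and a family, indexed by $I$, of non-root profiles. For a stage $\beta$, let $\mathcal F=(\mathrm{Dn}_i^\beta)_{i\in I}$. Let $\mathcal F^+$ be $\mathcal F$ with the additional member $\mathrm{Up}^\beta$ if the given profile is non-root, and $\mathcal F$ itself otherwise. The family is *compatible* with the profile if, at every stage $\beta$:

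- **(C1)** $\mathrm{Dn}^\beta\subseteq\Delta(\sigma,b^\beta,\mathcal F)$;
- **(C2)** if $\beta<t(\mathsf{next})$, then $q_0\in\Delta(\sigma,b^\beta,\mathcal F^+)$;
- **(C3)** for each $i\in I$, $\mathrm{Up}_i^\beta\subseteq\Delta(\sigma,b^\beta,\mathcal F^+\text{ without its member }i)$.

**Definition 3.4.** A *witness* for $\alpha$ is a rooted tree with a profile at each node, carrying the label of that node. The profile of the root is initial, and the profiles of the children of each node are compatible with the profile of that node. Moreover, with $Z_\beta=\{u\mid\beta<t_u(\mathsf{out})\}$:

- **(W)** if $\beta<t_w(q)$, then $(T_w,Z_\beta)$ is accepted from $q$.

The witness is *canonical* if the converse of (W) also holds at every stage.

**Proposition 3.5.** *If $\alpha$ is realizable, it has a canonical witness. If $\alpha$ has a witness $T$, then $\varphi^\alpha_T\ne\mathrm{lfp}\,\varphi_T$.*

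*Proof.* Root $T$ at a node of $\mathrm{lfp}\,\varphi_T\setminus\varphi_T^\alpha$, and let $Z_\beta=T\setminus\varphi_T^\beta$. At a node $w$ and a stage $\beta$, declare:

- $\mathsf{out}$ true if $w\in Z_\beta$, and $\mathsf{next}$ true if $w\in Z_{\beta+1}$;
- $q$ true if $(T_w,Z_\beta)$ is accepted from $q$;
- ${\uparrow}q$ true if $w$ is not the root and $(T^w,Z_\beta)$ is accepted from $q$.

Each atom is true on an initial segment of the stages, and we take the length of this segment as its timestamp. Property (3) is clear. Conditions (C1), (C2), (C3) describe the first step of a run on, respectively, $T_w$, the tree $T$ rooted at $w$, and $T^u$ for a child $u$ of $w$. So this is a canonical witness.

Conversely, take a witness and a stage $\beta$. By (W), (C3) and induction on the depth of a non-root node $u$, the tree $(T^u,Z_\beta)$ is accepted from every state in $\mathrm{Up}^\beta_u$. Then (C2) shows that $\beta<t_w(\mathsf{next})$ implies $w\notin\varphi_T(T\setminus Z_\beta)$.

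Together with (3), this gives $Z_\beta\cap\varphi_T^\beta=\emptyset$ by induction on $\beta<\alpha$. Since $t(\mathsf{next})=\alpha$ at the root, the root is not in $\varphi_T^\alpha$. Since $t(q_1)>0$ there, the root is in $\mathrm{lfp}\,\varphi_T$. ∎

## 4. Limits of uncountable cofinality

This section contains the countability argument. It shows that the stages below a limit of uncountable cofinality can be treated together.

**Definition 4.1.** A *threshold* is an ordinal $\xi$ with $0<\xi\le\alpha$ whose cofinality is not $\omega$.

The threshold $\beta+1$ stands for the stage $\beta$. A limit threshold stands for all sufficiently late stages below it.

Fix a canonical witness and a threshold $\xi$. We define a parity game $H_\xi$ between Acceptor and Rejector. Its main positions are the pairs $(w,q)$ with $\xi\le t_w(q)$, and the priority of $(w,q)$ is $\Omega(q)$. A round from $(w,q)$ goes as follows.

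1. Acceptor picks a transition $(r_1,\dots,r_l;D)\in\delta(q,\sigma_w,b)$, where $b=1$ iff $\xi\le t_w(\mathsf{out})$. He also picks an injective partial map $g$ from slots to children of $w$, with $\xi\le t_{g(h)}(r_h)$. He may leave $g(h)$ undefined only if $\xi$ is a limit and, for every $\beta<\xi$, infinitely many children $u$ satisfy $\beta<t_u(r_h)$.
2. Rejector picks a child $u$. If $u=g(h)$, the play moves to $(u,r_h)$. Otherwise Acceptor picks $r\in D$ with $\xi\le t_u(r)$, and the play moves to $(u,r)$.

A player who cannot move loses. Acceptor wins an infinite play if it satisfies the parity condition. Parity games on arbitrary graphs are positionally determined [Zie98].

**Proposition 4.2.** *Acceptor has a positional strategy in $H_\xi$ that wins from every main position.*

*Proof.* By positional determinacy it suffices to show that he wins from each main position $(w_0,q)$.

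If $\xi=\beta+1$, he follows an accepting run $\rho$ from $q$ on $(T_{w_0},Z_\beta)$. His moves are legal because the witness is canonical, so that $\beta<t_u(\rho(u))$ for all $u$.

Let $\xi$ be a limit, and suppose that Rejector has a positional winning strategy. Call a pair $(w,r)$ *scarce* if, for some $\beta_{w,r}<\xi$, only finitely many children $u$ of $w$ satisfy $\beta_{w,r}<t_u(r)$. Closing off in $\omega$ steps, we find a countable set $N\ni w_0$ of nodes such that, for all $w\in N$:

- $N$ contains Rejector's reply to every move at $w$ whose map $g$ has range in $N$;
- if $(w,r)$ is scarce, $N$ contains all children $u$ of $w$ with $\beta_{w,r}<t_u(r)$.

As $\xi$ has uncountable cofinality, some $\beta<\xi$ bounds all the $\beta_{w,r}$ with $w\in N$, and all timestamps below $\xi$ at nodes of $N$. Hence, for each timestamp $\tau$ at a node of $N$, we have $\beta<\tau$ iff $\xi\le\tau$.

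Take an accepting run $\rho$ from $q$ on $(T_{w_0},Z_\beta)$. At $(w,\rho(w))$ with $w\in N$, let Acceptor play the transition used by $\rho$. Let $g$ be the assignment of children to slots used by $\rho$, with the children outside $N$ omitted. If slot $h$ is omitted, then some child $u\notin N$ has $\beta<t_u(r_h)$, so $(w,r_h)$ is not scarce. The move is therefore legal.

Rejector replies with a child $u\in N$. Either $u$ is in the range of $g$, or $\rho(u)\in D$. In both cases the play can continue at $(u,\rho(u))$. So Acceptor is never stuck and the play follows a branch of $\rho$. He wins it, a contradiction. ∎

## 5. A fixed-point description of realizability

We now describe the construction of a witness one generation at a time. Conditions (C1)–(C3) are local, whereas (W) is a parity condition for every stage. We enforce (W) by tracking finitely many runs at each node.

### 5.1. Configurations and fans

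Let $\mathrm{Odd}$ be the set of odd numbers not exceeding $1+\max\Omega$.

**Definition 5.1.** A *$k$-configuration* $c$ consists of:

- a profile, with timestamps $t$;
- a list of *watches* $(\xi_j,s_j,p_j)$ for $1\le j\le k$, where $\xi_j$ is a threshold, $s_j\in Q$, $\xi_j\le t(s_j)$ and $p_j\in\mathrm{Odd}$;
- an equivalence relation on $\{1,\dots,k\}$ such that equivalent watches have the same threshold and the same state.

The equivalence classes are called *threads*. Let $C_k$ be the set of $k$-configurations, so that $C_0$ is the set of profiles. We write $c|j$ for the restriction of $c$ to its first $j$ watches, and we say that $c$ *extends* $c|j$.

Put $\kappa=|\alpha|+\aleph_0$ and $N_k=2^{|Q|}(m+1)+mk$.

**Definition 5.2.** A *fan* for $c\in C_k$ consists of a list of at most $N_k$ members of $C_k$ and a set of members of $C_k$, called the *pool*. All members have the same $\xi_j$, the same $p_j$ and the same threads as $c$. The *family* of the fan contains each entry of the list once and each member of the pool $\kappa$ times. We require:

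- **(F1)** The profiles of the family are compatible with the profile of $c$.
- **(F2)** Each thread, with threshold $\xi$ and state $q$ in $c$, has a transition $(r_1,\dots,r_l;D)\in\delta(q,\sigma,b)$, where $b=1$ iff $\xi\le t(\mathsf{out})$, and an injective partial map $g$ from slots to entries of the list. The thread has state $r_h$ in the entry $g(h)$, and a state in $D$ in every other member of the family. If $g(h)$ is undefined, then $\xi$ is a limit and, for every $\beta<\xi$, some member $d$ of the pool has $\beta<t_d(r_h)$.

Let $c\in C_k$, and let $j$ be least with $\Omega(s_j)\ge p_j$. We say that $c$ has a *hit at $j$* if $\Omega(s_j)=p_j$, and a *reset at $j$* if $\Omega(s_j)>p_j$. If there is no such $j$, then $c$ is *quiet*.

We use three kinds of monotone operations.

- For $U\subseteq C_k$, $\mathrm{Pre}_k(U)$ is the set of $c\in C_k$ having a fan with all members in $U$.
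- For $U\subseteq C_{k+1}$, $\mathrm{All}_k(U)$ is the set of $c\in C_k$ all of whose extensions in $C_{k+1}$ lie in $U$.
- For $X_j,Y_j\subseteq C_j$, the set $E_k(X_0,Y_1,X_1,\dots,Y_k,X_k)$ consists of the $c\in C_k$ such that $c\in X_k$ if $c$ is quiet, $c|j\in Y_j$ if $c$ has a hit at $j$, and $c|(j-1)\in X_{j-1}$ if $c$ has a reset at $j$.

A configuration consists of a tuple of elements of $\alpha+1$ and of data from a finite set. A subset of $C_k$ is thus coded by finitely many relations on $\mathfrak A(\alpha)$.

**Lemma 5.3.** *The sets $C_k$ and the operations $\mathrm{Pre}_k,\mathrm{All}_k,E_k$ are first-order definable in $\mathfrak A(\alpha)$, by formulas that do not depend on $\alpha\ge1$.*

*Proof.* Only $\mathrm{Pre}_k$ needs an argument, since it quantifies over pools. Consider the following statements about a stage $\beta$:

- $\Diamond r$: some member of the pool has $r\in\mathrm{Dn}^\beta$;
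- $\Box D$: every member of the pool has $\mathrm{Dn}^\beta\cap D\ne\emptyset$.

Each holds on an initial segment of the stages. Members of the pool occur infinitely often in the family. Hence the values of $\Delta$ in (C1)–(C3) depend on the pool only through these statements, and they do so monotonically. The same is true of the last clause of (F2).

We therefore quantify existentially over the list, over the transitions and maps in (F2), and over lower bounds for the lengths of these initial segments. Let $P$ be the definable set of non-root $d\in U$ such that:

- $d$ has the same $\xi_j$, $p_j$ and threads as $c$;
- the states of its threads lie in the prescribed sets $D$;
- $d$ respects the bounds for the statements $\Box D$;
- $d$ satisfies its own instance of (C3), computed from the bounds.

We assert that $P$ respects the bounds for the statements $\Diamond r$, that the listed members lie in $U$, and that all remaining requirements hold when computed from the bounds. If so, the list and $P$ form a fan. Conversely, a fan provides such data, with the exact lengths as bounds. ∎

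### 5.2. Down-sets

For a strictly increasing $f:\alpha\to\alpha$ and $\tau\le\alpha$, let $f^*(\tau)$ be the ordinal $\{\beta<\alpha\mid f(\beta)<\tau\}$.

**Definition 5.4.** For $c,c'\in C_k$, write $c\preceq c'$ if the following hold.

- They have the same label, flag, states $s_j$, priorities $p_j$ and threads.
- For each $j$, $\xi_j$ is a successor iff $\xi'_j$ is.
- For some strictly increasing $f:\alpha\to\alpha$, we have $t=f^*\circ t'$ and $\xi_j\le f^*(\xi'_j)$ for all $j$.

A set $U\subseteq C_k$ is a *down-set* if $c\preceq c'\in U$ implies $c\in U$.

Down-sets are closed under arbitrary unions and intersections.

**Lemma 5.5.** *Every descending sequence of down-sets of $C_k$ is eventually constant. Every down-set is first-order definable in $\mathfrak A(\alpha)$ expanded by finitely many relations $L_\theta$.*

*Proof.* The timestamps and thresholds of a configuration, together with $0$ and $\alpha$, cut $\alpha$ into finitely many intervals. Write $c\sqsubseteq c'$ if the first two clauses of Definition 5.4 hold, these ordinals are ordered in the same way in $c$ and $c'$, and each interval of $c$ is at most as long as the corresponding interval of $c'$.

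Mapping each interval of $c$ onto an initial segment of its counterpart shows that $c\sqsubseteq c'$ implies $c\preceq c'$. A finite product of well-orders is a well-quasi-order, so $\sqsubseteq$ is one. This gives the first statement. It also shows that the complement of a down-set is a finite union of sets $\{c\mid c_0\sqsubseteq c\}$. Each of these is definable using the relations $L_\theta$, for $\theta$ the lengths of the intervals of $c_0$. ∎

**Lemma 5.6.** *The operations $\mathrm{Pre}_k,\mathrm{All}_k,E_k$ send down-sets to down-sets.*

*Proof.* This is immediate for $E_k$. Let $c\preceq c'$ by means of $f$.

Take a fan for $c'$. In each member $d'$, replace the timestamps by their images under $f^*$ and the thresholds by those of $c$. By (3), the result $d$ is a configuration, and $d\preceq d'$. Conditions (C1)–(C3) at stage $\beta$ for the new family are those at stage $f(\beta)$ for the old one. For (F2), keep the same transitions and maps. They remain legal by (2), because $\xi'_j\le t'(\mathsf{out})$ implies $\xi_j\le t(\mathsf{out})$. The last clause is preserved because $\beta<\xi_j$ implies $f(\beta)<\xi_j'$. This settles $\mathrm{Pre}_k$.

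For $\mathrm{All}_k$, it suffices to show that each extension of $c$ by a watch $(\xi,s,p)$ lies $\preceq$-below an extension of $c'$. If the watch joins an existing thread, let it join the same thread in $c'$. Otherwise add to $c'$ a new thread with the watch $(\xi',s,p)$, where $\xi'=\sup\{f(\beta)+1\mid\beta<\xi\}$. The ordinal $\xi'$ is a successor if $\xi$ is, and has the same cofinality as $\xi$ otherwise. Moreover $\xi'\le t'(s)$ and $\xi\le f^*(\xi')$. ∎

### 5.3. The fixed-point terms

An *environment of level $k$* is a tuple $e=(X_0,Y_1,\dots,X_{k-1},Y_k)$ with $X_j,Y_j\subseteq C_j$; it is empty for $k=0$. Define subsets of $C_k$ by
$$F^0_k(e)=C_k,\qquad F^{n+1}_k(e)=\nu X.\ \mathrm{Pre}_k(E_k(e,X))\cap\mathrm{All}_k\big(\mu Y.\,F^n_{k+1}(e,X,Y)\big).$$
These maps are monotone in $e$, and induction on $n$ gives $F_k^{n+1}\subseteq F_k^n$. They preserve down-sets, by Lemma 5.6 and transfinite iteration of the fixed points.

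For an environment $e$ of down-sets, the sequence $F_k^n(e)$ is therefore eventually constant. Let $F_k(e)$ be its final value. The map $F_k$ is monotone on down-sets, and we compute its fixed points in the lattice of down-sets.

**Lemma 5.7.** *If $e$ consists of down-sets and $X=F_k(e)$, then*
$$X\subseteq\mathrm{Pre}_k(E_k(e,X))\cap\mathrm{All}_k\big(\mu Y.\,F_{k+1}(e,X,Y)\big).$$

*Proof.* Let $Y^*=\mu Y.\,F_{k+1}(e,X,Y)$. For large $n$ we have both $F_k^{n+1}(e)=X$ and $F^n_{k+1}(e,X,Y^*)=Y^*$. The second equation gives $\mu Y.\,F^n_{k+1}(e,X,Y)\subseteq Y^*$. Now unfold the greatest fixed point in the first equation. ∎

**Proposition 5.8.** *If $\alpha$ is realizable, then every $F_0^n$ contains an initial profile.*

*Proof.* We use the game semantics of nested fixed points [BW18], which for $F_0^n$ reads as follows. The players are Builder and Spoiler, and Builder wins on reaching an $n$-configuration. At a $k$-configuration with $k<n$, Spoiler either adds a watch, or asks Builder for a fan and picks a member $d$ of it. In the latter case the play continues:

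- from $d$, through the variable $X_k$, if $d$ is quiet;
- from $d|j$, through $Y_j$, if $d$ has a hit at $j$;
- from $d|(j-1)$, through $X_{j-1}$, if $d$ has a reset at $j$.

A player who cannot move loses. Builder wins an infinite play iff the first of the variables $X_0,Y_1,X_1,\dots$ that is passed infinitely often is some $X_j$.

Take a canonical witness and fix the strategies of Proposition 4.2. Builder maintains a node $w$ whose profile is that of the current configuration, starting at the root. When asked for a fan, he consults the strategy in $H_\xi$ at $(w,q)$ for each thread with threshold $\xi$ and state $q$. This gives a transition and a map $g$. Each child $u$ of $w$ then determines a configuration $c_u$. It has the profile of $u$, and each thread takes the state reached when Rejector picks $u$.

Builder lists $c_u$, once, for each of the following children $u$:

- those in the ranges of the maps $g$;
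- for each $D\subseteq Q$, some $m+1$ children with the least values of $\max_{r\in D}t_u(r)$, or all children if there are fewer. Here $\max\emptyset=0$.

The configurations of the remaining children form the pool. When Spoiler picks a member, Builder moves to a child from which it arose.

Condition (F2) holds by the rules of $H_\xi$, since only finitely many children are listed. For (F1), suppose that an instance of (C1)–(C3) at $w$ and $\beta$ uses the transition $(r_1,\dots,r_l;D)$. At most $m+1$ children have $\mathrm{Dn}^\beta_u\cap D=\emptyset$, namely those filling slots and the one removed in (C3). These are the children with $\max_{r\in D}t_u(r)\le\beta$, so they are all listed. Every member of the pool therefore has a state of $D$ at stage $\beta$. Repeating these members infinitely often does not prevent the transition from being met.

Finally, suppose that the first variable passed infinitely often in a play is $Y_j$. From some point on, the $j$-th watch is never removed, its state has priority at most $p_j$, and this priority equals $p_j$ infinitely often. But these states form a play of $H_{\xi_j}$ that follows Acceptor's winning strategy, and $p_j$ is odd. This is impossible, so Builder wins. ∎

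**Proposition 5.9.** *If $F_0$ contains an initial profile, then $\alpha$ has a witness with at most $\kappa$ nodes.*

*Proof.* A sequence of ordinals $\eta=(\eta_1,\dots,\eta_k)$ determines down-sets recursively by
$$X_0=F_0,\qquad G_j(Y)=F_j(X_0,Y_1,\dots,X_{j-1},Y),\qquad Y_j=G_j^{\eta_j}(\emptyset),\qquad X_j=G_j(Y_j).$$
Say that $c\in C_k$ *has signature* $\eta$ if $c\in X_k$. Recall that $G_j^{\zeta}(\emptyset)=\bigcup_{\zeta'<\zeta}G_j(G_j^{\zeta'}(\emptyset))$. If $c$ has signature $\eta$, Lemma 5.7 thus gives two facts.

- **(S1)** Every extension of $c$ has a signature extending $\eta$.
- **(S2)** There is a fan for $c$ each of whose members $d$ satisfies the following. If $d$ is quiet, it has signature $\eta$. If $d$ has a hit at $j$, then $d|j$ has a signature $(\eta_1,\dots,\eta_{j-1},\zeta)$ with $\zeta<\eta_j$. If $d$ has a reset at $j$, then $d|(j-1)$ has signature $(\eta_1,\dots,\eta_{j-1})$.

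For each $0<\lambda\le\alpha$, fix a nondecreasing sequence of thresholds $\lambda[n]$ with supremum $\lambda$. Take it constant if $\lambda$ is itself a threshold. To *start a thread* $(\xi,r)$ means to append the watches $(\xi,r,p)$, for $p\in\mathrm{Odd}$, as a new thread.

We build a tree whose nodes carry a configuration and a signature of it. The root receives the given initial profile. The children of a node are the family of the fan given by (S2). For each member of the pool and each pair $(\beta,r)\in\alpha\times Q$, we *reserve* infinitely many of its $\kappa$ copies for that pair, each copy being reserved for only one pair.

Before the children of a node $u$ of depth $n$ are created, we modify its configuration as follows.

1. If it has a reset at $j$, move the $j$-th watch to the end of the list.
2. Start the thread $(\lambda[n],r)$ for every nonzero timestamp $\lambda$ of $u$ or of an ancestor of $u$, and every $r$ with $\lambda[n]\le t_u(r)$.
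3. If $u$ is reserved for $(\beta,r)$ and $\beta<t_u(r)$, start the thread $(\beta+1,r)$.

Only finitely many watches are added. The result extends the configuration $d$, $d|j$ or $d|(j-1)$ mentioned in (S2), or the initial profile at the root. By (S1), we can give it a signature extending the one provided there.

The tree has at most $\kappa$ nodes and satisfies (C1)–(C3). It remains to prove (W).

**Claim.** *Along every infinite branch, the states of each thread satisfy the parity condition.*

Suppose that the greatest priority occurring infinitely often is an odd number $p$, and consider the watch of the thread with this $p$. Eventually it is no longer moved to the end, so its position stabilises at some $j$. From then on there is no reset at a position $\le j$, since that would change the position of the watch.

By (S2), the initial part $(\eta_1,\dots,\eta_j)$ of the signature then never increases lexicographically. It decreases at each hit at a position $\le j$. Such a hit occurs whenever the thread has priority $p$, hence infinitely often. This contradiction proves the claim.

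Now let $\beta<t_w(q)$. We define a run on $(T_w,Z_\beta)$ from the top down, starting with $q$. Each node $u$ receives a state $r$ with $\beta<t_u(r)$. It is either *free*, or *attached* to a thread at $u$ that has state $r$ and threshold greater than $\beta$. The node $w$ starts free, and we attach a free node as soon as such a thread is available at it.

At a node that remains free, choose the transition and the states of the children by (C1). The children are free.

At an attached node, use the transition of the thread in (F2), which is legal at stage $\beta$ by (2). Fill the slots $h$ left undefined by $g$ with distinct children $u$ reserved for $(\beta,r_h)$ and satisfying $\beta<t_u(r_h)$. These exist by the last clause of (F2). Attach them to the threads $(\beta+1,r_h)$ started in step 3. All other children stay attached to the current thread and take its state.

No infinite branch stays free. Otherwise, let $\lambda>\beta$ be the least value of $t_u(r)$ along the branch, where $r$ is the state given to $u$. At a sufficiently deep node $u$ of the branch, of depth $n$ and with state $r$, we have $\beta<\lambda[n]\le t_u(r)$. Step 2 starts the thread $(\lambda[n],r)$ there, a contradiction.

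Once attached, a branch changes thread at most once, because threads with successor thresholds leave no slot undefined. By the claim, the run is accepting. ∎

## 6. The upper bound

We now turn the failure of realizability into a first-order sentence and apply Proposition 2.4.

A *term* is built from variables, the constants $C_k$, intersection, the operations $\mathrm{Pre}_k,\mathrm{All}_k,E_k$, and the binders $\mu,\nu$. A term can be evaluated over any ordinal $\alpha\ge1$.

**Lemma 6.1.** *Let $\tau(\bar X)$ be a term and let $\bar A$ be down-sets over $\alpha$. There is a first-order sentence $\psi(\bar X,U,\bar V)$ about the structures $\mathfrak A(\cdot)$, with finitely many symbols for sets of configurations, such that:*

1. *over $\alpha$, it holds for $\bar X=\bar A$, $U=\tau(\bar A)$ and suitable down-sets $\bar V$;*
2. *over any $\alpha'\ge1$, and for arbitrary sets of configurations, it implies $\tau(\bar X)\subseteq U$.*

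*Proof.* We argue by induction on $\tau$. Variables and constants are immediate.

If $\tau$ applies an operation to subterms, add symbols for the values of the subterms and use the inductive hypothesis for them. Then assert, by Lemma 5.3, that the operation applied to these sets is included in $U$. Item 2 follows by monotonicity.

If $\tau=\mu Y.\,\tau_1(\bar X,Y)$, apply the inductive hypothesis to $\tau_1$ at $(\bar A,\tau(\bar A))$. This gives a sentence implying $\tau_1(\bar X,U)\subseteq U$, and hence $\tau(\bar X)\subseteq U$.

If $\tau=\nu Y.\,\tau_1(\bar X,Y)$, consider the descending sequence $U_0=C_k$, $U_{i+1}=\tau_1(\bar A,U_i)$. By Lemma 5.5 it reaches $\tau(\bar A)$ at a finite index $s$. Add symbols for $U_0,\dots,U_s$. Assert $C_k\subseteq U_0$, $U_s\subseteq U$, and the sentences implying $\tau_1(\bar X,U_i)\subseteq U_{i+1}$ for $i<s$. Over any $\alpha'$, these assertions imply by induction on $i$ that the greatest fixed point is included in each $U_i$. ∎

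**Theorem 6.2.** *If an MSO formula has a closure ordinal on trees, this ordinal belongs to $\mathbb S$.*

*Proof.* Let $\alpha$ be the closure ordinal. We may assume $\alpha\ge1$. As $\alpha$ is not realizable, Propositions 3.5 and 5.9 show that $F_0$ contains no initial profile. We have $F_0=F_0^n$ for some $n$.

Apply Lemma 6.1 to the closed term $F_0^n$. Add to the resulting sentence the assertions that the top element is nonzero and that $U$ contains no initial profile. By Lemma 5.5, we can replace the symbols for down-sets by definitions that use finitely many relations $L_\theta$, each relativised to the appropriate $C_k$. We obtain a first-order sentence true in $(\mathfrak A(\alpha),(L_\theta)_\theta)$.

By Proposition 2.4, this sentence holds in an expansion of $\mathfrak A(\alpha')$ for some $\alpha'\in\mathbb S$ with $1\le\alpha'\le\alpha$. By item 2 of Lemma 6.1, the value of $F_0^n$ over $\alpha'$ contains no initial profile. Proposition 5.8 shows that $\alpha'$ is not realizable. Since $\alpha$ is the least such ordinal, $\alpha=\alpha'\in\mathbb S$. ∎

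**Corollary 6.3.** *An MSO formula $\varphi$ has no closure ordinal on trees iff $\varphi_T^{\omega_1^\omega}\ne\mathrm{lfp}\,\varphi_T$ for some tree $T$ with at most $\aleph_1$ nodes.*

*Proof.* All members of $\mathbb S$ are below $\omega_1^\omega$. So $\varphi$ has no closure ordinal iff $\omega_1^\omega$ is realizable. In that case Propositions 5.8 and 5.9 provide a witness with at most $\aleph_1$ nodes. ∎

**Remark 6.4.** Theorem 6.2 applies to any MSO-definable class of trees: conjoin the defining sentence to $\varphi$. It also passes to the images of such a class under an MSO interpretation whose universe is a definable set of nodes, because translating $\varphi$ back to trees preserves its approximants. By the usual encoding of tree decompositions, this covers the structures of tree-width at most $k$ in a finite relational signature.

## 7. Closure under ordinal sum and product

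In this section we show that every member of $\mathbb S$ occurs, already in the two-way $\mu$-calculus. This logic is the modal $\mu$-calculus with modalities $\Diamond,\Box$ for an accessibility relation and $\Diamond^-,\Box^-$ for its converse. The closure ordinal of a formula $\varphi(x)$, positive in $x$, is defined as in Definition 3.1, with Kripke models in place of trees. Taking a disjoint union shows that, if it exists, it is the exact length of the iteration on some model.

**Lemma 7.1.** *The closure ordinal of a two-way formula is the closure ordinal of an MSO formula on trees.*

*Proof.* Unravel a pointed model along the relation and its converse. The result is a tree whose labels record the relevant propositional variables, the root, and the direction of the edge joining each node to its parent. The projection onto the model is a two-way bisimulation, so it preserves all approximants and the least fixed point. Conversely, every tree labelled in this way describes a model. On this MSO-definable class of trees, the formula translates into an MSO formula with the same approximants. ∎

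Let $\varphi(x)$ and $\psi(x)$ be two-way formulas with closure ordinals $\alpha$ and $\beta$, and let $p$ be a fresh variable. In a given model, let $A$ and $B$ be the submodels induced by $\neg p$ and $p$.

Let $\varphi^-$ be the relativisation of $\varphi$ to $\neg p$, and $\psi^+$ that of $\psi$ to $p$, as in [GS19, §6]. Converse modalities are relativised like the others. These formulas denote the maps $X\mapsto\varphi_A(X\cap A)$ and $X\mapsto\psi_B(X\cap B)$. Put $L=\mathrm{lfp}\,\varphi_A$ and $K=\mathrm{lfp}\,\psi_B$. The formula
$$\mathrm{wait}(x)=\Box\big(x\vee\neg\mu y.\,\varphi^-(y)\big)$$
says that all successors lying in $L$ belong to $x$.

The first construction is a variant of the one in [GS19, §8].

**Proposition 7.2.** *The formula $\varphi^-(x)\vee(\psi^+(x)\wedge\mathrm{wait}(x))$ has closure ordinal $\alpha+\beta$.*

*Proof.* Let $X_\eta$ be its approximants. We have $X_\eta\cap A=\varphi_A^\eta$ and $X_\eta\cap B\subseteq K$. From stage $\alpha$ on, $\mathrm{wait}$ holds everywhere, so $X_{\alpha+\gamma}\cap B\supseteq\psi_B^\gamma$. The iteration thus stops within $\alpha+\beta$ steps.

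Now choose $A$ and $B$ on which the iterations take exactly $\alpha$ and $\beta$ steps, and add all edges from $B$ to $A$. Before stage $\alpha$, $\mathrm{wait}$ fails throughout $B$. Hence $X_{\alpha+\gamma}\cap B=\psi_B^\gamma$, and exactly $\alpha+\beta$ steps are needed. ∎

For products, each step of $\psi$ launches a computation of $\varphi$ and waits for its end. This is where backward modalities are used. Let
$$\mathrm{on}(x)=\mu u.\ \neg p\wedge\big(\Diamond^-\psi^+(x)\vee\Diamond u\vee\Diamond^-u\big).$$
This formula holds on a connected component of $A$ iff some node of the component has a predecessor satisfying $\psi^+(x)$.

**Proposition 7.3.** *The formula $(\mathrm{on}(x)\wedge\varphi^-(x))\vee(\psi^+(x)\wedge\mathrm{wait}(x))$ has closure ordinal $(\alpha+1)\cdot\beta$.*

*Proof.* Let $X_\eta$ be its approximants. Again $X_\eta\cap A\subseteq L$ and $X_\eta\cap B\subseteq K$. If a component $C$ of $A$ first satisfies $\mathrm{on}$ at stage $\eta$, then $X_{\eta+\zeta}\cap C=\varphi_C^\zeta$. In particular, $C$ is complete at stage $\eta+\alpha$.

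We show by induction that $X_{(\alpha+1)\gamma}\cap B\supseteq\psi_B^\gamma$. The limit case is clear. A node $w\in\psi_B^{\gamma+1}$ satisfies $\psi^+$ at stage $(\alpha+1)\gamma$. All components containing a successor of $w$ are then on, and they are complete $\alpha$ steps later. So $w\in X_{(\alpha+1)(\gamma+1)}$.

It follows that $X_{(\alpha+1)\beta}\cap B=K$. A component that is ever on has a predecessor in $K=\bigcup_{\gamma<\beta}\psi_B^{\gamma+1}$. It is therefore complete at stage $(\alpha+1)\gamma+\alpha$ for some $\gamma<\beta$. Thus $X_{(\alpha+1)\beta}$ is a fixed point.

For the lower bound, take $B$ on which $\psi$ needs exactly $\beta$ steps. Give each $w\in B$ its own copy of a model on which $\varphi$ needs exactly $\alpha$ steps, with edges from $w$ to all nodes of the copy. A node that first satisfies $\psi^+$ at stage $\eta$ then enters the iteration exactly at stage $\eta+\alpha+1$. By induction on $\gamma$, we get
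$$X_\eta\cap B=\psi_B^\gamma\quad\text{whenever}\quad(\alpha+1)\gamma\le\eta\le(\alpha+1)\gamma+\alpha .$$
Hence $X_\eta\cap B\ne K$ for all $\eta<(\alpha+1)\beta$. ∎

**Theorem 7.4.** *For an ordinal $\alpha$, the following are equivalent:*

1. *$\alpha$ is the closure ordinal of a formula of the two-way $\mu$-calculus;*
2. *$\alpha$ is the closure ordinal of an MSO formula on trees;*
3. *$\alpha$ is obtained from $0,1,\omega,\omega_1$ by finitely many sums and products.*

*Proof.* Lemma 7.1 shows that 1 implies 2, and Theorem 6.2 shows that 2 implies 3.

For the remaining implication, the formulas $\bot$, $\top$ and $p\vee\Diamond x$ have closure ordinals $0$, $1$ and $\omega$. By [GS19, §7], some formula of the modal $\mu$-calculus with a single accessibility relation has closure ordinal $\omega_1$. For $\gamma\ge1$ and $\beta\in\{\omega,\omega_1\}$ we have
$$\gamma\beta\le(\gamma+1)\beta\le\gamma\cdot2\cdot\beta=\gamma\beta .$$
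Starting from $1$, Proposition 7.3 thus yields every $\omega_1^k\cdot\omega^l$. Proposition 7.2 yields all finite sums of these ordinals. ∎

Since $\sup\mathbb S=\omega_1^\omega$, the ordinal in Corollary 6.3 cannot be lowered. The only infinite cardinals that are closure ordinals of either logic are $\omega$ and $\omega_1$.

Our proof has two limitations. It is not effective: the index $n$ in Theorem 6.2 comes from a well-quasi-order argument, and we obtain no algorithm deciding whether a given MSO formula has a closure ordinal. Also, for fragments without backward modalities, where the construction of Proposition 7.3 is not available, it gives only the inclusion of their closure ordinals in $\mathbb S$.
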